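\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\sha}{Sha}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Groups of isometries of lattices and Hasse principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the obstruction to the Hasse principle for the existence of an even, unimodular lattice in a module over an arbitrary algebra with involution. The form is unknown, and only its real isomorphism class is prescribed. This gives a finite necessary and sufficient condition for a completely reducible subgroup of ${\rm O}_{r,s}(\R)$ to preserve an even, unimodular lattice, extending a theorem of Bayer-Fluckiger from one isometry to any group of isometries. As an application, we characterize the characteristic polynomials without roots $\pm1$ of isometries of even, unimodular lattices over every number field.
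\end{abstract}

\maketitle

\section*{Introduction}

Gross and McMullen \cite{GM} asked which polynomials are characteristic polynomials of isometries of even, unimodular lattices with a given signature. For a power of an irreducible polynomial, the answer is due to Bayer-Fluckiger and Taelman \cite{BT}, and over number fields to Kirschmer \cite{K}. For a reducible polynomial without linear factors, Bayer-Fluckiger \cite{B1} showed that the local conditions must be supplemented by the vanishing of a character of a finite group. She thereby decided which semi-simple elements of ${\rm SO}_{r,s}(\R)$ with such a characteristic polynomial preserve an even, unimodular lattice. Linear factors were added by Bayer-Fluckiger \cite{B2}, \cite{B3} and Takada \cite{T1}, \cite{T2}.

The Hasse principles of \cite{B1} are stated for modules over an algebra with involution, under three hypotheses: the module is semi-simple, the algebra acts through a product of commutative fields, and the involution is non-trivial on each of these fields. We remove all three hypotheses from the existence problem for unimodular lattices, and we treat evenness at the same time. The motivating case is the following.

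\medskip\noindent
{\bf Question.} {\it Let $V$ be a real quadratic space, and let $G$ be any subgroup of ${\rm O}(V)$. Does $G$ preserve an even, unimodular lattice in $V$?}

\medskip
For one isometry, the obstruction comes from a partition of the irreducible factors of the characteristic polynomial, and it disappears when there is only one factor. For groups this is no longer so.

\medskip\noindent
{\bf Example.} There is a subgroup of ${\rm O}_{4,4}(\R)$, defined and irreducible over $\Q$, which preserves an even, unimodular lattice everywhere locally but not globally. The group of quadratic characters of any narrow class group occurs as an obstruction group, and so does any binary linear code (Examples \ref{class group} and \ref{code}).

\medskip
To state the results, note that $G$ must preserve some lattice $L_0$ of $V$, with no condition on the values of the form. Assume this, and let $M=\Q L_0$. A {\it model} is a $G$-invariant rational quadratic form $q$ on $M$ which is $G$-isomorphic to $V$ over $\R$. Models exist, usually in infinitely many isomorphism classes, and we must decide whether one of them contains a $G$-stable even, unimodular lattice.

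Let $\Lambda_p$ be the $\Z_p$-algebra spanned by $G$, with the involution $g^*=g^{-1}$. A {\it test matrix} at $p$ is a hermitian matrix $h\in M_n(\Lambda_p)$ such that $h\in hM_n(\Lambda_p)h$, and whose diagonal entries have the shape $c+a+a^*$ with $c\in\Z_p$ and $a\in\Lambda_p$. Let $\gamma_p(q,h)$ be the Weil index of the form $\sum q(x_i,h_{ij}y_j)$. It is an eighth root of unity, given by a Gauss sum. We call a family $(h_p)$ of test matrices {\it coherent} if the variation of $\gamma_p(q,h_p)$ with $q$ is the $p$-component of a reciprocity law (Definition \ref{coherent}). For semi-simple $M$, and away from quaternion division algebras, this is a condition on the ranks modulo $2$ and the discriminants of the $h_p$ (Proposition \ref{explicit}).

A simple factor of $\End_G(M)/{\rm rad}$ is {\it small} if it has degree $1$ or $2$ and carries an orthogonal involution adjoint to $q$. If $G$ is completely reducible, the small factors correspond to the orthogonal irreducible constituents of $V\otimes\mathbf C$ that occur once or twice. Our main result is as follows (Theorems \ref{main} and \ref{finite}).

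\medskip\noindent
{\bf Theorem.} {\it {\rm (i)} Assume that there is no small factor, and let $q$ be any model. Then $G$ preserves an even, unimodular lattice in $V$ if and only if
\[
\prod_p\gamma_p(q,h_p)=1\quad\text{for every coherent family }(h_p).
\]

{\rm (ii)} Assume that $G$ is completely reducible, with or without small factors. Then there is an explicit finite list of models such that $G$ preserves an even, unimodular lattice in $V$ if and only if one of them satisfies this condition.}

\medskip
The condition includes the local conditions. When these hold, it says that a character $\epsilon_q$ of a finite abelian group $\sha_q$ is trivial. No local solution has to be found in order to compute $\epsilon_q$. For a finite group without orthogonal constituents, $\sha_q$ is read off from the decomposition numbers (Theorem \ref{decomposition}). The main theorem is proved for every algebra with involution, over every global field of characteristic $\ne2$.

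One would like to dispense with the search through a list in (ii). Unless ${\rm P}={\rm NP}$, no criterion that can be checked in polynomial time replaces it (Theorem \ref{NP}).

\medskip\noindent
{\bf Theorem.} {\it The above question is {\rm NP}-hard, even for completely reducible groups that preserve an even, unimodular lattice everywhere locally.}

\medskip
In one case our answer is not a finite one. If $G$ is not completely reducible and has a small factor, Theorem \ref{main} decides the question for each value of the discriminants of the small factors, but we do not bound the set of values to be tried.

For a single isometry the criterion can be evaluated in closed form. The following result extends Kirschmer's theorem to reducible polynomials, and the theorem of \cite{B1} on even, unimodular $\Z$-lattices to all number fields (see Theorem \ref{polynomial}, where the equivalence classes are defined).

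\medskip\noindent
{\bf Theorem.} {\it Let $O$ be the ring of integers of a number field $K$, and let $f\in O[X]$ be monic and symmetric of degree $2n$, with $f(1)f(-1)\ne0$. Let a semi-simple isometry with characteristic polynomial $f$ be given at each infinite place. These come from an isometry of an even, unimodular $O$-lattice if and only if

{\rm (i)} the ideals $f(1)O$ and $f(-1)O$ are squares, and $K(\sqrt{(-1)^nf(1)f(-1)})$ is unramified at all finite places of $K$;

{\rm (ii)} the sum $\sum_{v\ {\rm real}}\lfloor\tau_v(J)/4\rfloor$ is even for each equivalence class $J$ of factors of $f$, where $\tau_v(J)$ is the index of the corresponding subspace at $v$.}

\medskip
Twisting groups and the general shape of the obstruction are taken from \cite{BT} and \cite{B1}. For a fixed form, \cite{BT} gives a local criterion by means of residue maps, together with spinor norms over $\Z_2$. We use instead a criterion by Gauss sums (Theorem \ref{local}), which is uniform in the local field. It is close in spirit to the relation between Witt groups of finite form rings and scalars of Clifford--Weil groups found by Nebe, Rains and Sloane \cite[Chapter 5]{NRS}. The global step is a duality argument of Poitou--Tate type.

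Integral equivariant Witt groups, in which the module is not prescribed, were studied by Dress \cite{D}, Stoltzfus \cite{St}, Morales \cite{M2} and Nebe \cite{N}, among others. Morales \cite{M1} studied the minimal discriminant of a rational representation of a finite group, and Howe \cite{H} introduced a related obstruction group for polarizations of abelian varieties.

\bigskip
\centerline{\bf Table of contents}
\medskip

\noindent 1. Lattices and models\\
2. Weil indices\\
3. The local criterion\\
4. Twisting groups\\
5. Reciprocity laws\\
6. Obstruction\\
7. Local-global problem\\
8. Obstruction group -- the semi-simple case\\
9. Characteristic polynomials over number fields\\
10. Lattices over $\Z$

\section{Lattices and models}\label{lattices}

Let $O$ be a Dedekind ring whose field of fractions $K$ has characteristic $\ne2$, and let $\Lambda$ be an $O$-algebra with an $O$-linear involution $a\mapsto a^*$. We fix an $O$-submodule $\Theta$ of $\Lambda$, consisting of symmetric elements, such that
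\[
a+a^*\in\Theta\quad\text{and}\quad a^*\Theta a\subset\Theta\qquad\text{for all }a\in\Lambda.
\]
This is a form parameter in the sense of Bak \cite{Bak}.

Let $M$ be a $\Lambda\otimes_OK$-module of finite dimension over $K$. A {\it lattice} is a $\Lambda$-stable, finitely generated $O$-submodule that spans $M$. We always assume that $M$ contains a lattice $L_0$. An {\it invariant form} is a non-degenerate symmetric bilinear form $q:M\times M\to K$ such that $q(ax,y)=q(x,a^*y)$ for all $a\in\Lambda$.

\begin{defn}
Let $L$ be a lattice, and let $L^\sharp=\{x\in M\mid q(x,L)\subset O\}$. The lattice $L$ is {\it unimodular} if $L=L^\sharp$. It is {\it even} if $L\subset L^\sharp$ and $q(x,sx)\in2O$ for all $x\in L$ and $s\in\Theta$.
\end{defn}

\begin{example}\label{group ring}
Let $G$ be a group, let $\Lambda=O[G]$ with $g^*=g^{-1}$, and let $\Theta=O+\{a+a^*\mid a\in\Lambda\}$. The even lattices are then the $G$-stable lattices that are even in the usual sense.
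\end{example}

For any $\Lambda$ we may also take $\Theta=\{a+a^*\mid a\in\Lambda\}$. With this choice every unimodular lattice counts as even, so the results below also cover unimodular lattices with no condition of parity.

If $M$ has an invariant form, the annihilator of $M$ is stable by the involution. We replace $\Lambda$ and $\Theta$ by their images in $\End(M)$. Thus $\Lambda$ is finitely generated as an $O$-module.

\medskip
Suppose now that $K$ is a global field, and that $O$ is its ring of $\Sigma$-integers, where $\Sigma$ is a finite non-empty set of places containing the infinite ones. A subscript $v$ denotes completion at $v$. For each $v\in\Sigma$ we fix an invariant form $\beta_v$ on $M_v$.

\begin{defn}
A {\it model} is an invariant form $q$ on $M$ such that, for all $v\in\Sigma$, there is a $\Lambda$-linear isometry $(M_v,q)\simeq(M_v,\beta_v)$.
\end{defn}

\begin{lemma}\label{models}
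Models exist. A model $q$ contains an even, unimodular lattice if and only if $(M_v,q)$ contains one for all $v\notin\Sigma$.
\end{lemma}

\begin{proof}
An invariant form close to $\beta_v$ is $\beta_v(bx,y)$, where $b$ is $\Lambda$-linear, self-adjoint and close to $1$. The binomial series gives a self-adjoint square root of $b$, so the form is isomorphic to $\beta_v$. The first assertion now follows from weak approximation in the $K$-vector space of all invariant symmetric bilinear forms.

The lattice $L_{0,v}$ is even and unimodular for almost all $v$. Modifying $L_0$ at the remaining places gives the second assertion.
\end{proof}

The question of the introduction is the case $O=\Z$ of Example \ref{group ring}. Indeed, a lattice in a model is carried into $V$ by a $G$-isometry. Conversely, let $L\subset V$ be a $G$-stable even, unimodular lattice. Then $\Q L\simeq M$ as $\Q[G]$-modules by the Noether--Deuring theorem, and the form of $\Q L$ gives a model.

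\section{Weil indices}

Let $k$ be a local field of characteristic $\ne2$ with a non-trivial additive character $\psi$. For a non-degenerate symmetric bilinear form $\varphi$ over $k$, let $\gamma(\varphi)$ be the Weil index of $x\mapsto\psi(\varphi(x,x)/2)$. We write $W(k)$ for the Witt ring, $I(k)$ for its fundamental ideal, and $(a,b)$ for the Hilbert symbol. The following facts are in \cite{W}; see also \cite[Chapter 5]{Sch}.

\medskip
(W1) The map $\gamma$ is a character of $W(k)$ with values in the eighth roots of unity. For two forms of the same dimension and determinant, the quotient of the Weil indices is the quotient of the Hasse invariants. In particular $\gamma$ does not depend on $\psi$ on $I^2(k)$, and $\gamma(c\langle1,-a\rangle\otimes\langle1,-b\rangle)=(a,b)$. A real form of index $\tau$ has Weil index $e^{\pm2\pi i\tau/8}$.

\smallskip
(W2) Let $k$ be non-archimedean, and let the conductor of $\psi$ be the ring of integers. If $N$ is an even lattice for $\varphi$ in the usual sense, then
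\[
\sum_{x\in N^\sharp/N}\psi(\varphi(x,x)/2)=|N^\sharp/N|^{1/2}\,\gamma(\varphi).
\]

(W3) Let $\varphi$ be a form over a global field. If the $\psi_v$ are the components of a character of the ad\`eles that is trivial on the field, then $\prod_v\gamma_v(\varphi)=1$.

\section{The local criterion}

In this section $O$ is the ring of integers of a non-archimedean local field $K$, and $\psi$ has conductor $O$. Let $J$ be the Jacobson radical of $\Lambda$. Let $\Theta_n$ be the set of $h\in M_n(\Lambda)$ with $h_{ji}=h_{ij}^*$ and $h_{ii}\in\Theta$; it is stable by $h\mapsto a^*ha$.

\begin{defn}
A {\it test matrix} is an element $h\in\Theta_n$ such that $h=hzh$ for some $z\in M_n(\Lambda)$. If $q$ is an invariant form, set
\[
q^h(x,y)=\sum_{i,j}q(x_i,h_{ij}y_j)\qquad(x,y\in M^n).
\]
We denote by $\gamma(q,h)$ the Weil index of the non-degenerate form induced by $q^h$ on $M^n/\ker h$.
\end{defn}

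The function $\gamma(q,h)$ is multiplicative for orthogonal sums in $q$ and for direct sums in $h$.

\begin{theo}\label{local}
The following are equivalent.

{\rm (i)} The space $(M,q)$ contains an even, unimodular lattice.

{\rm (ii)} We have $\gamma(q,h)=1$ for all test matrices $h$.

{\rm (iii)} We have $\gamma(q,h)=1$ for the test matrices of size $1$, and for the matrices $\left(\begin{smallmatrix}s&1\\1&s'\end{smallmatrix}\right)$ with $s\in\Theta$ and $s'\in\Theta\cap J$.
\end{theo}

The matrices of size $2$ in (iii) are invertible modulo $J$, hence invertible. The proof needs two lemmas.

\begin{lemma}\label{lift}
Every $s\in\Theta$ is congruent modulo $J$ to a test matrix of size $1$.
\end{lemma}

\begin{proof}
As $\Lambda/J$ is semi-simple, there is $z$ with $szs\equiv s\pmod J$. Lift the idempotent $zs$ of $\Lambda/J$ to an idempotent $e$ of $\Lambda$, and let $h=e^*se\in\Theta$. Modulo $J$ we have $h\equiv s$ and $e^*\equiv hz^*$. By Nakayama's lemma $h\Lambda=e^*\Lambda$, so $e^*=hz'$ for some $z'$. Then $hz'h=e^*h=h$.
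\end{proof}

Let $L$ be an even lattice and let $D=L^\sharp/L$. For every $h\in\Theta_n$, the sum
\[
g(h)=\sum_{x\in D^n}\psi(q^h(x,x)/2)
\]
is well defined.

\begin{lemma}\label{gauss}
If $h$ is a test matrix, then $g(h)=c\,\gamma(q,h)$ for a real number $c\geqslant|D|^{n/2}$. If $h$ is invertible, then $c=|D|^{n/2}$.
\end{lemma}

\begin{proof}
Write $h=hzh$, and let $N$ be the image of $L^n$ in $M^n/\ker h$. It is an even $O$-lattice, and $N^\sharp$ consists of the classes of the $x$ with $hx\in(L^\sharp)^n$. Since $x\equiv zhx$ modulo $\ker h$, we see that $N^\sharp$ is the image of $(L^\sharp)^n$. Therefore $D^n\to N^\sharp/N$ is surjective, and it is bijective if $h$ is invertible. By (W2) the lemma holds with $c=|D|^n|N^\sharp/N|^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{gauss} with $D=0$ shows that (i) implies (ii), and (ii) implies (iii).

Assume (iii). A suitable multiple of $L_0$ is even, and its even overlattices lie in its dual. Hence there is a maximal even lattice $L$. We show that $D=L^\sharp/L$ is zero.

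For $x\in L^\sharp$, the map $s\mapsto\psi(q(x,sx)/2)$ is a character of the compact group $\Theta$. Suppose that it is trivial. As $\Theta$ is an $O$-module, we get $q(x,sx)\in2O$ for all $s\in\Theta$. Taking $s=a+a^*$ gives $q(\Lambda x,\Lambda x)\subset O$. Since $a^*\Theta a\subset\Theta$, the lattice $L+\Lambda x$ is even, and so $x\in L$. Thus, for the Haar measure of mass $1$ and for $x\in D$,
\begin{equation}\label{average}
\int_\Theta\psi(q(x,sx)/2)\,ds=\begin{cases}1&\text{if }x=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

Fix $s'\in\Theta\cap J$. By (iii) and Lemma \ref{gauss}, for every $s\in\Theta$ we have
\[
\sum_{x,y\in D}\psi\big(q(x,sx)/2+q(x,y)+q(y,s'y)/2\big)=|D|.
\]
Integrating over $s$ and using \eqref{average}, we obtain $\sum_{y\in D}\psi(q(y,s'y)/2)=|D|$. Every term of this sum is therefore equal to $1$.

It follows that $g(s)$ depends only on the class of $s\in\Theta$ modulo $J$. By Lemmas \ref{lift} and \ref{gauss}, and by (iii), $g(s)$ is then real and at least $|D|^{1/2}$ for all $s\in\Theta$. But \eqref{average} gives $\int_\Theta g(s)\,ds=1$. Hence $|D|=1$.
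\end{proof}

\begin{remark}\label{finitely many}
Only finitely many test matrices are needed. In size $1$ the proof uses one for each class of $\Theta/(\Theta\cap J)$. In size $2$, the binomial series for the square root shows that the congruence class of the matrix depends only on $s,s'$ modulo $4\pi\Theta$, where $\pi$ is a uniformizer.
\end{remark}

\section{Twisting groups}\label{twisting}

We return to the global situation of \S\ref{lattices} and fix a model $q$. Let $B=\End_{\Lambda\otimes K}(M)$, with the involution $*$ adjoint to $q$. The invariant forms are the forms $q_b(x,y)=q(bx,y)$, where $b$ is a symmetric unit of $B$. Two of them are isomorphic if and only if the units are {\it congruent}, that is, $b'=c^*bc$ for a unit $c$. The same holds over each $K_v$.

Symmetric units lift modulo the radical of $B$, since $2$ is invertible. So do congruences: if $b$ and $b'=b(1+x)$ are symmetric and $x$ is nilpotent, then $b'=c^*bc$ with $c=(1+x)^{1/2}$. This also applies to $B_v$ and to $M_2(B_v)$. We may therefore work in
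\[
B/{\rm rad}(B)=\prod_iB_i,
\]
where each $B_i$ is either simple, or a product of two simple algebras exchanged by the involution. Let $F_i$ be the field of symmetric central elements of $B_i$. There are three kinds of factors.

\medskip
{\it Unitary}: $B_i$ is simple, with center a quadratic extension $E_i=F_i(\sqrt{d_i})$.

\smallskip
{\it Orthogonal}: $B_i$ is central simple over $F_i$ with an orthogonal involution. It is a matrix algebra over $F_i$ or over a quaternion division algebra. We call it {\it small} if its degree is $1$ or $2$, and {\it large} otherwise.

\smallskip
{\it Neutral}: the involution is symplectic, or exchanges two simple algebras.

\medskip
This classification does not depend on $q$. We say that $q_b$ and $q$ have {\it the same small discriminant} if the reduced norm $\Nrd(b_i)$ is a square in $F_i$ for every small factor $B_i$. This is an equivalence relation on the models. It has a single class if there is no small factor.

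For a place $w$ of $F_i$, write $F_w$ for the completion, and let $B_w=B_i\otimes_{F_i}F_w$. Assume that $w$ lies above $v\notin\Sigma$. Let $X_w$ be the set of congruence classes of symmetric units $b$ of $B_w$, where we require $\Nrd(b)$ to be a square if $B_i$ is small. Set
\[
X_v=\prod_i\prod_{w\mid v}X_w.
\]
We identify $X_v$ with a set of congruence classes in $B_v$.

\begin{prop}\label{group}
The set $X_v$ is a finite abelian group, with the class of $1$ as neutral element, for the law
\[
b+b'=b''\iff\diag(b,b')\text{ is congruent to }\diag(b'',1).
\]
\end{prop}

\begin{proof}
We use the classification of hermitian forms over non-archimedean local fields \cite[Chapters 6 and 10]{Sch}.

If $B_i$ is neutral, or if it is unitary and $w$ splits in $E_i$, forms are classified by their rank, and $X_w=0$.

If $B_i$ is unitary and $w$ does not split in $E_i$, then $B_w$ is a matrix algebra over its center. Forms are classified by rank and determinant, and $b\mapsto(\Nrd b,d_i)_w$ identifies $X_w$ with $\{\pm1\}$.

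Suppose that $B_i$ is orthogonal and $B_w$ is split, so that the involution is adjoint to a quadratic form $\varphi$ over $F_w$. The map $b\mapsto\varphi_b-\varphi$ embeds $X_w$ in $W(F_w)$. Its image is $I(F_w)$ if $\dim\varphi\geqslant3$, because anisotropic forms have dimension at most $4$. The image is $I^2(F_w)$ if $\varphi$ is an anisotropic plane, and $0$ in the remaining cases.

Suppose that $B_i$ is orthogonal and $B_w$ is not split. We are then dealing with skew-hermitian forms over a quaternion division algebra. They are classified by rank and determinant, and every determinant occurs in rank at least $2$. So $\Nrd$ identifies $X_w$ with $F_w^\times/F_w^{\times2}$ if $B_i$ is large, and $X_w=0$ if $B_i$ is small.

In each case the invariant is additive for orthogonal sums, classifies the forms of any given rank, and maps $X_w$ onto a group. The proposition follows.
\end{proof}

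Let $\mathcal B=\End_\Lambda(L_0)$. Choose a finite set $S$ of places, containing $\Sigma$ and the dyadic places, such that for $v\notin S$:
\begin{itemize}
\item $L_{0,v}$ is unimodular for $q$;
\item the extensions $E_i/F_i$ are unramified above $v$;
\item the image of $\mathcal B_v$ in $\prod B_w$ is a product of matrix algebras over rings of integers of local fields.
\end{itemize}
For $v\notin S$, let $X_v^0$ be the set of elements of $X_v$ represented by symmetric units of $\mathcal B_v$.

\begin{lemma}\label{unramified}
The set $X_v^0$ is a product of subgroups $X_w^0\subset X_w$. For a large factor, $\Nrd$ maps $X_w^0$ isomorphically onto $O_w^\times/O_w^{\times2}$. For the other factors, $X_w^0=0$.
\end{lemma}

\begin{proof}
The symmetric units of the image of $\mathcal B_v$ lift to $\mathcal B_v$. In a unitary factor their reduced norms are units, hence local norms from $E_i$. In an orthogonal factor the involution is adjoint to a unimodular form $\varphi$ over $O_w$. The forms $\varphi_b$ then run over the unimodular forms of the same rank, and these are classified by their determinant.
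\end{proof}

\section{Reciprocity laws}

This section describes the families of local classes that come from a model. For each orthogonal factor that is a matrix algebra over $F_i$, choose a quadratic form $\varphi_i$ to which the involution is adjoint. Choose also a non-trivial character of the ad\`eles of $F_i$ that is trivial on $F_i$, and use it to define the Weil indices $\gamma_w$. Consider the following families $r=(r_v)_{v\notin\Sigma}$, where $r_v$ is a character of $X_v$ and $w$ runs over the places of $F_i$ above $v$.

\medskip
(a) For $B_i$ unitary: $r_v(b)=\prod_w(\Nrd b_w,d_i)_w$.

\smallskip
(b) For $B_i$ orthogonal and $a\in F_i^\times$: $r_v(b)=\prod_w(\Nrd b_w,a)_w$.

\smallskip
(c) For $B_i$ orthogonal and split: $r_v(b)=\prod_w\gamma_w((\varphi_i)_{b_w})/\gamma_w(\varphi_i)$.

\begin{defn}
The group $R$ of {\it reciprocity laws} is the group generated by these families.
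\end{defn}

The laws (a) are trivial on $X_v^0$. So are the laws (c) for almost all $v$, by (W2), and we enlarge $S$ so that this holds for all $v\notin S$. A law (b) is trivial if $B_i$ is small. If $B_i$ is large, it is trivial on $X_w^0$ exactly when $w(a)$ is even.

Hence every $r\in R$ defines a character $r(b)=\prod_vr_v(b_v)$ of
\[
\mathbf X=\Big\{(b_v)\in\prod_{v\notin\Sigma}X_v\ \Big|\ b_v\in X_v^0\text{ for almost all }v\Big\}.
\]
Let $R_S$ be the group of $r\in R$ that are trivial on $X_v^0$ for all $v\notin S$. It is {\it finite}, because $F_i$ has only finitely many square classes with even valuation at all places not above $S$.

The next theorem is classical in substance (compare \cite{Kn}). We include a proof of the form that we need.

\begin{theo}\label{existence}
An element of $\mathbf X$ comes from a model with the same small discriminant as $q$ if and only if it is killed by every $r\in R$.
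\end{theo}

\begin{proof}
Necessity follows from the reciprocity laws of Hilbert and Weil, since the places above $\Sigma$ contribute trivially.

Conversely, let $(b_w)$ be killed by $R$, and put $b_w=1$ above $\Sigma$. It suffices to find in each $B_i$ a symmetric unit $b$ congruent to $b_w$ for all $w$. For a small factor, $\Nrd(b)$ is then a square everywhere locally, hence a square. For a neutral factor we take $b=1$. In the other cases write $F=F_i$. We use the following fact \cite[71:19, 71:19a]{OM}.

\smallskip
($*$) {\it Let $Z$ be a finite set of places of a global field, of even cardinality, and let $d$ be a non-square at every place of $Z$. Then there is a global $\lambda$ such that $(\lambda,d)_w=-1$ exactly for $w\in Z$.}

\smallskip
{\it Unitary factors.} The set $Z$ of places where $b_w$ is not congruent to $1$ is finite, and has even cardinality by (a). Choose a further place $w_1$ that splits in $E_i$ and at which $B_i$ is split. By weak approximation there is a symmetric $x\in B_i$ whose reduced characteristic polynomial is separable, is irreducible over $F_{w_1}$, and splits over $F_w$ for all $w\in Z$. Then $F'=F[x]$ is a field in which the places of $Z$ split completely, and $E_iF'$ is a maximal subfield of $B_i$.

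Choose one place of $F'$ above each $w\in Z$. By ($*$), there is $b\in F'$ such that $(b,d_i)$ is $-1$ at exactly these places. As $\Nrd(b)={\rm N}_{F'/F}(b)$, the element $b$ has the required class at all places not above $\Sigma$. Above $\Sigma$ it is a local norm from $E_iF'$, hence congruent to $1$.

\smallskip
For an orthogonal factor, the laws (b) show that the id\`ele $(\Nrd b_w)$ is killed by every quadratic character of the id\`ele class group. By class field theory there is $\delta\in F^\times$ with $\delta\equiv\Nrd b_w$ modulo squares for all $w$. We take $\delta=1$ if $B_i$ is small.

\smallskip
{\it Split orthogonal factors.} Let $\varphi'$ be any form over $F$ with the dimension of $\varphi_i$ and with determinant $\delta\det\varphi_i$. By (c) and (W3), we have $\prod_w\gamma_w((\varphi_i)_{b_w})/\gamma_w(\varphi')=1$. By (W1), the Hasse invariants of the forms $(\varphi_i)_{b_w}$ therefore satisfy the product formula. So these forms are the localizations of a global form \cite[72:1]{OM}, which we can write as $(\varphi_i)_b$.

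\smallskip
{\it Non-split orthogonal factors.} The involution is adjoint to a skew-hermitian form $\eta=\langle z_1,\dots,z_n\rangle$ over a quaternion division algebra $D$, where the $z_j$ are pure quaternions. At a place where $D$ splits, $\langle z\rangle$ corresponds to a quadratic plane of discriminant $z^2$. At a place where $D$ ramifies, forms of the same rank and determinant are isomorphic.

We first adjust the determinant. If $n=1$, let $\eta'=\eta$. If $n\geqslant2$, choose $a\in F^\times$ which is a square above $\Sigma$, and such that $az_1^2$ and $a\delta z_2^2$ are non-squares at all ramified places. The latter condition is automatic above $\Sigma$, and it can be met elsewhere because there are at least four square classes. These two elements are then the squares of pure quaternions $z_1'$ and $z_2'$. Above $\Sigma$ the form $\langle z_j'\rangle$ is similar to $\langle z_j\rangle$, and after multiplying $z_j'$ by a scalar we may assume that they are isomorphic. Let $\eta'=\langle z_1',z_2',z_3,\dots,z_n\rangle$.

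The form $\eta'$ has the required class outside a finite set $Z$ of split places not above $\Sigma$, at which only the Hasse invariant is wrong. At each $w\in Z$ the corresponding quadratic space contains an anisotropic plane. This is clear if $n\geqslant2$. If $n=1$, it holds because there are two different planes with this determinant. By weak approximation we can write $\eta'=\langle z\rangle\perp\eta''$, with $z^2$ a non-square at all $w\in Z$.

The element $z^2$ is also a non-square at every ramified place. We add one such place to $Z$ if $|Z|$ is odd, and apply ($*$) with $d=z^2$. The form $\langle\lambda z\rangle\perp\eta''$ has the required class everywhere.
\end{proof}

\section{Obstruction}\label{obstruction}

For each $v\notin\Sigma$, fix a character $\psi_v$ of $K_v$ with conductor $O_v$. It defines the Weil indices $\gamma_v(q,h)$ for the test matrices $h$ over $\Lambda_v$. Set
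\[
\chi_h(b)=\gamma_v(q_b,h)/\gamma_v(q,h)\qquad(b\in X_v).
\]
If $b+b'=b''$, then $q_b\perp q_{b'}$ and $q_{b''}\perp q$ are $\Lambda_v$-isomorphic. Hence $\chi_h$ is a character of $X_v$. Taking direct sums of test matrices, we see that the $\chi_h$ form a subgroup $C_v$ of the dual of $X_v$. Let $Y_v\subset X_v$ be the annihilator of $C_v$.

By Theorem \ref{local}, the space $(M_v,q_b)$ contains an even, unimodular lattice if and only if
\begin{equation}\label{solution}
\chi_h(b)\,\gamma_v(q,h)=1\quad\text{for all test matrices }h.
\end{equation}
We then call $b$ a {\it local solution}. The local solutions, if there are any, form a coset of $Y_v$.

If $v\notin S$, the lattice $L_{0,v}$ is even and unimodular for $q_b$ whenever $b$ is a symmetric unit of $\mathcal B_v$. Hence
\begin{equation}\label{outside}
\gamma_v(q,h)=1\text{ for all }h,\quad\text{and}\quad X_v^0\subset Y_v\qquad(v\notin S).
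\end{equation}

\begin{prop}\label{local solution}
There is a local solution in $X_v$ if and only if the following condition holds.

\smallskip
${\rm(L)}_v$ \ For every test matrix $h$ at $v$ with $\chi_h=1$, we have $\gamma_v(q,h)=1$.
\end{prop}

\begin{proof}
Necessity is clear from \eqref{solution}. The pairs $(\chi_h,\gamma_v(q,h))$ form a finite group, so ${\rm(L)}_v$ says that $\chi_h\mapsto\gamma_v(q,h)^{-1}$ is a well-defined character of $C_v$. Every character of $C_v$ is the evaluation at some $b\in X_v$, and such a $b$ satisfies \eqref{solution}.
\end{proof}

\begin{defn}\label{coherent}
A family $(h_v)_{v\notin\Sigma}$ of test matrices is {\it coherent} if $(\chi_{h_v})$ belongs to $R$. The {\it obstruction group} is
\[
\sha_q=\{r\in R\mid r_v\in C_v\text{ for all }v\notin\Sigma\}.
\]
\end{defn}

By \eqref{outside}, $\sha_q$ is a subgroup of $R_S$, and so it is finite. Suppose that ${\rm(L)}_v$ holds for all $v\notin\Sigma$. We then obtain a character $\epsilon_q$ of $\sha_q$ by setting
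\[
\epsilon_q(r)=\prod_{v\notin\Sigma}\gamma_v(q,h_v),\qquad\text{where }\chi_{h_v}=r_v.
\]
Only the places of $S$ contribute to the product.

\section{Local-global problem}

In the following theorem there is no hypothesis on the algebra $\Lambda$ or on the module $M$ beyond those of \S\ref{lattices}.

\begin{theo}\label{main}
Let $q$ be a model. The following are equivalent.

{\rm (i)} Some model with the same small discriminant as $q$ contains an even, unimodular lattice.

{\rm (ii)} We have $\prod_{v\notin\Sigma}\gamma_v(q,h_v)=1$ for every coherent family $(h_v)$.

{\rm (iii)} Condition ${\rm(L)}_v$ holds for all $v\notin\Sigma$, and $\epsilon_q$ is trivial.
\end{theo}

\begin{proof}
Let $q_b$ be a model as in (i), and let $(h_v)$ be coherent. By \eqref{solution} and Theorem \ref{existence},
\[
\prod_v\gamma_v(q,h_v)=\prod_v\chi_{h_v}(b)^{-1}=1.
\]
So (i) implies (ii).

A test matrix $h$ at $v$ with $\chi_h=1$, completed by zero matrices at the other places, is a coherent family. So (ii) implies ${\rm(L)}_v$, and then it also implies that $\epsilon_q$ is trivial.

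Assume (iii). Choose local solutions $b_v$, taking the neutral element for $v\notin S$, and let $\mathbf b=(b_v)\in\mathbf X$. Let $\mathbf Y=\mathbf X\cap\prod_vY_v$. Let $\pi:\mathbf X\to\widehat R$ be the natural homomorphism to the compact dual of the discrete group $R$.

The map $\pi$ is continuous on the compact group $\prod_{v\notin S}X_v^0$. The image of this group is thus closed, and its annihilator is the finite group $R_S$. Hence the image is open. By \eqref{outside} it is contained in $\pi(\mathbf Y)$, so the subgroup $\pi(\mathbf Y)$ is open, and therefore closed. The annihilator of $\pi(\mathbf Y)$ in $R$ is $\sha_q$, because the annihilator of $Y_v$ is $C_v$. By Pontryagin duality, $\pi(\mathbf Y)$ consists of all characters of $R$ that are trivial on $\sha_q$.

For $r\in\sha_q$, equation \eqref{solution} gives $r(\mathbf b)=\epsilon_q(r)^{-1}=1$. Hence there is $\mathbf y\in\mathbf Y$ such that $\mathbf b+\mathbf y$ is killed by $R$. By Theorem \ref{existence}, $\mathbf b+\mathbf y$ comes from a model with the same small discriminant as $q$. All its components are local solutions, so (i) follows from Lemma \ref{models}.
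\end{proof}

If there is no small factor, this settles the existence problem, and proves part (i) of the main theorem of the introduction.

Suppose now that $M$ is semi-simple, so that $\Lambda\otimes K$ and $B$ are semi-simple. Enlarge $S$ so that, for $v\notin S$, the ring $\Lambda_v$ is a product of matrix algebras over rings of integers of local fields. Let $\Delta$ be the set of families $(\delta_i)$, indexed by the small factors, with $\delta_i\in F_i^\times/F_i^{\times2}$, such that:
\begin{itemize}
\item $\delta_i$ has even valuation at all places not above $S$, and is a square at all places above $\Sigma$;
\item if $B_i$ is a quaternion division algebra, with involution adjoint to $\langle z\rangle$, then $\delta_iz^2$ is a non-square at its ramified places.
\end{itemize}
The set $\Delta$ is finite. For each $\delta\in\Delta$ we choose a model $q_\delta=q_b$ with $\Nrd(b_i)=\delta_i$ modulo squares for all small factors. In a split factor, one multiplies a diagonal coefficient of $\varphi_i$ by $\delta_i$. In a quaternion factor, one replaces $z$ by a suitable multiple of a pure quaternion with square $\delta_iz^2$, as in the proof of Theorem \ref{existence}.

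\begin{theo}\label{finite}
Assume that $M$ is semi-simple. Some model contains an even, unimodular lattice if and only if one of the models $q_\delta$, $\delta\in\Delta$, satisfies condition {\rm (ii)} of Theorem \ref{main}. Moreover,
\[
\sha_q=\{r\in R_S\mid r_v\in C_v\text{ for all }v\in S\setminus\Sigma\}.
\]
\end{theo}

\begin{proof}
Let $v\notin S$, and suppose that $(M_v,q_b)$ contains a unimodular lattice $L$. All $\Lambda_v$-lattices in $M_v$ are isomorphic, so $L=cL_{0,v}$ for a unit $c$ of $B_v$. Then $L_{0,v}$ is unimodular both for $q$ and for $q_{c^*bc}$. Hence $c^*bc$ is a unit of $\mathcal B_v$.

Consequently, if a model $q_b$ contains an even, unimodular lattice, the elements $\Nrd(b_i)$ for the small factors have even valuation at all places not above $S$. The other conditions defining $\Delta$ hold for every model. So $q_b$ has the same small discriminant as some $q_\delta$, and the first assertion follows from Theorem \ref{main}.

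The same observation gives $Y_v=X_v^0$ for $v\notin S$, which is the second assertion.
\end{proof}

The only properties of test matrices used in \S\ref{obstruction} and in this section are Theorem \ref{local} and stability under direct sums. We may therefore restrict ourselves to direct sums of the matrices of Remark \ref{finitely many}. For a semi-simple module, the criterion thus involves only finitely many Gauss sums and Hilbert symbols.

\section{Obstruction group -- the semi-simple case}

Assume that $M$ is semi-simple. We compute the characters $\chi_h$.

Let $w$ be a place above $v\notin\Sigma$, belonging to a unitary or orthogonal factor, such that $B_w$ is a matrix algebra over a field $Z_w$. The corresponding component of $M_v$ is $M_w\otimes_{Z_w}N_w$, where $M_w$ is a simple module with endomorphism field $Z_w$, and $B_w=\End(N_w)$. By transfer and Morita theory, $q$ is given on this component by $\ell_w\circ(\mu_w\otimes\varphi_w)$. Here $\ell_w:Z_w\to K_v$ is a non-zero linear form invariant by the involution, and $\mu_w$ and $\varphi_w$ are hermitian or symmetric forms on $M_w$ and $N_w$.

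For a test matrix $h$, let $\rho_w(h)$ be the non-degenerate quotient of the form $\sum\mu_w(x_i,h_{ij}y_j)$ on $M_w^n$.

\begin{prop}\label{explicit}
Let $b\in X_w$. In the unitary case,
\[
\chi_h(b)=(\Nrd b,d_i)_w^{\,\rank\rho_w(h)}.
\]
In the orthogonal case,
\[
\chi_h(b)=\gamma\big(\rho_w(h)\otimes((\varphi_w)_b-\varphi_w)\big),
\]
where $\gamma$ is the Weil index for $\psi_v\circ\ell_w$. This depends only on the rank modulo $2$ and the discriminant of $\rho_w(h)$.
\end{prop}

\begin{proof}
On the component of $w$, the non-degenerate quotient of $(q_b)^h$ is $\ell_w\circ(\rho_w(h)\otimes(\varphi_w)_b)$. This gives the second formula, and the last assertion holds because $I^3(F_w)=0$.

In the unitary case, twisting by $b$ multiplies the determinant of the hermitian form by $\Nrd(b)^{\rank\rho_w(h)}$. The first formula follows by diagonalizing, since $\gamma(\lambda\langle1,-d_i\rangle)=(\lambda,d_i)_w\,\gamma(\langle1,-d_i\rangle)$ by (W1).
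\end{proof}

Now let $\Lambda$ and $\Theta$ come from a group $G$, as in Example \ref{group ring}, and assume that there is no orthogonal factor. Let $I$ be the set of unitary factors. The laws (a) identify $R$ with the group of maps $I\to\Z/2\Z$. Let $W_v$ be the set of places $w$ above $v$ of the fields $F_i$, $i\in I$, that do not split in $E_i$; we write $i=i(w)$. The dual of $X_v$ is the group of maps $W_v\to\Z/2\Z$.

For a simple $\Lambda_v$-module $T$, let $P_T$ be its projective cover, and let $m(T,w)$ be the multiplicity of $M_w$ in $P_T\otimes K_v$. For a finite group, Brauer reciprocity expresses these integers in terms of decomposition numbers. We call $T$ {\it admissible} if it is self-dual and has no non-zero $G$-invariant alternating form that is bilinear over the field $\End_G(T)$.

\begin{theo}\label{decomposition}
A map $c:I\to\Z/2\Z$ belongs to $\sha_q$ if and only if, for every $v\notin\Sigma$, the map $w\mapsto c(i(w))$ on $W_v$ is a sum modulo $2$ of maps $m(T,\cdot)$ with $T$ admissible.
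\end{theo}

\begin{proof}
We must show that these maps generate $C_v$. Let $h=hzh$ be a test matrix, and let $n_T$ be its rank on $T^n$ over $\End_G(T)$. The idempotent $zh$ defines the projective module $\bigoplus P_T^{n_T}$, so
\[
\rank\rho_w(h)=\sum_Tn_T\,m(T,w).
\]
Let $T'$ be the dual of $T$. We have $n_{T'}=n_T$ because $h$ is hermitian. If $P_T=\Lambda_ve$, then $P_{T'}=\Lambda_ve^*$, and $\mu_w$ puts $eM_w$ and $e^*M_w$ in duality; so $m(T',w)=m(T,w)$. Thus only self-dual modules contribute modulo $2$.

If $T$ has a non-zero invariant alternating form $\alpha$ over $\End_G(T)$, then $\sum\alpha(x_i,h_{ij}y_j)$ is alternating, by the shape of the diagonal entries of $h$. So $n_T$ is even. By Proposition \ref{explicit}, $\chi_h$ is a sum of the stated maps.

Conversely, let $T$ be admissible. On the corresponding simple factor of $\Lambda_v/J$, the involution is adjoint to a hermitian form or to a non-alternating symmetric form. This factor therefore contains an orthogonal projection $e$ of rank one. As $e=e^*\cdot1\cdot e$, it lies in the image of $\Theta_v$. Lemma \ref{lift} lifts it to a test matrix $h$, and $\chi_h=m(T,\cdot)$.
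\end{proof}

The Hasse principle of \cite{BT} for a power of an irreducible polynomial corresponds to the case of dimension one in the following statement.

\begin{coro}
Let $G\subset{\rm O}_{r,s}(\R)$ with $r\equiv s\pmod8$, and assume that $M$ is a sum of copies of one simple $\Q[G]$-module. Suppose that its complex irreducible constituents are symplectic, or that they are not self-dual and have odd dimension. If for every $p$ some invariant form on $M_p$ contains an even, unimodular lattice, then $G$ preserves an even, unimodular lattice.
\end{coro}

\begin{proof}
In the first case $R$ is trivial. In the second case $R$ has order $2$, and by Proposition \ref{explicit} its non-trivial element is given by the family $h_p=1$. Take for the $\psi_p$ the components of a global character. Then $\prod_p\gamma_p(q)=e^{\pm2\pi i(r-s)/8}=1$ by (W3), and Theorem \ref{main} applies.
\end{proof}

\section{Characteristic polynomials over number fields}

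Let $K$ be a number field, and let $\Sigma$ be its set of infinite places. Let $f\in O[X]$ be monic of degree $2n$ with $f(1)f(-1)\ne0$. We assume that $f$ is symmetric, so that $f(X)=X^nP(X+X^{-1})$ with $P\in O[Y]$. For each $v\in\Sigma$, let $t_v$ be a semi-simple isometry with characteristic polynomial $f$ of a quadratic space $V_v$ over $K_v$.

Let $I$ be the set of symmetric irreducible factors of $f$ in $K[X]$. Say that $g,g'\in I$ are {\it linked} if, for some finite place $v$, they have symmetric irreducible factors in $K_v[X]$ whose reductions modulo $v$ have a common root. We consider the equivalence relation on $I$ generated by this relation; for $K=\Q$ it is the one in \cite{T2}. For an equivalence class $J$ and a real place $v$, let $\tau_v(J)$ be the index of the subspace $\ker\prod_{g\in J}g(t_v)$ of $V_v$.

\begin{theo}\label{polynomial}
There is an even, unimodular $O$-lattice $L$ with an isometry $t$ such that $(L\otimes K_v,t)\simeq(V_v,t_v)$ for all $v\in\Sigma$ if and only if the following two conditions hold.

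{\rm (i)} The ideals $f(1)O$ and $f(-1)O$ are squares, and $K(\sqrt{(-1)^nf(1)f(-1)})$ is unramified at all finite places of $K$.

{\rm (ii)} For every equivalence class $J$, the integer $\sum_{v\ {\rm real}}\lfloor\tau_v(J)/4\rfloor$ is even.
\end{theo}

We apply Theorem \ref{main} to the semi-simple module $M$ with characteristic polynomial $f$. Here $\Lambda=O[t]$ and $\Theta=O[y]$, where $y=t+t^{-1}$. There is no orthogonal factor, and $I$ is the set of unitary factors.

For a finite place $v$ and a unit $u$ of $O_v[y]$, set
\[
\eta_v(u)=\prod_w(u,y^2-4)_w^{\,n_w}.
\]
Here $w$ runs over the irreducible factors of $P$ over $K_v$, the integer $n_w$ is the multiplicity of $w$, and the symbol is taken in the field defined by $w$. Only the $w\in W_v$ contribute.

\begin{lemma}\label{eta}
Condition ${\rm(L)}_v$ holds if and only if $\eta_v$ is trivial.
\end{lemma}

\begin{proof}
The components of $M_v$ that do not belong to any $w\in W_v$ come in dual pairs, and contribute a hyperbolic form to every $q^h$. Each $w\in W_v$ belongs to a local factor of the commutative ring $\Lambda_v$, and this factor is stable by the involution. Over such a factor, a test matrix $h$ is congruent to the sum of a zero matrix and an invertible matrix $h'$, of some size $m$.

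By Proposition \ref{explicit}, $\chi_h=1$ means that all these sizes $m$ are even. In that case, let $u$ be the unit of $O_v[y]$ with components $(-1)^{m/2}\det h'$ in these factors and $1$ in the others. Over $Z_w$ the hermitian form $h'$ is Witt equivalent to $\langle1,-u\rangle$. The component of $w$ in $M_v$ is the transfer of a sum of $n_w$ multiples of $\langle1,-(y^2-4)\rangle$. So (W1) gives $\gamma_v(q,h)=\eta_v(u)$. Every unit $u$ occurs, by taking $h=\diag(1,-u)$.
\end{proof}

\begin{lemma}\label{symbols}
The character $\eta_v$ is trivial if and only if $P(2)$ and $P(-2)$ have even valuation and $K_v(\sqrt{P(2)P(-2)})/K_v$ is unramified.
\end{lemma}

\begin{proof}
Let $v$ be non-dyadic. A local factor of $O_v[y]$ in which $y^2-4$ is a unit contributes nothing. In the factor where $y$ reduces to $\pm2$, every unit is a square times an element $a\in O_v^\times$. By the projection formula its contribution is $(a,N)_v$, where $N$ is the norm of $y^2-4$ from this factor, counted with multiplicities. As $v(N)=v(P(\pm2))$, the lemma follows in this case.

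Let $v$ be dyadic. A unit of $O_v[y]$ is represented by a polynomial $u\in O_v[Y]$ whose reduction is prime to that of $P$. Adding a multiple of $P$ if necessary, we may assume that $u(0)$ is a unit. We claim that
\begin{equation}\label{two}
\eta_v(u)=(P(2),u(2))_v\,(P(-2),u(-2))_v.
\end{equation}
Apply the residue formula \cite[Chapter II, Appendix]{S} to the class $(P)\cup(u)\cup(Y^2-4)$ in $H^3(K_v(Y),\Z/2\Z)$. Since corestriction preserves local invariants, the formula says that the Hilbert symbols given by the residues at the closed points of the projective line have product $1$. The zeros of $P$ give the left side of \eqref{two}, and the points $\pm2$ give the right side. At infinity $Y^2-4$ is a square in the completion, so there is no contribution.

A zero $x$ of $u$ satisfies $|x|\geqslant1$, and contributes a power of $(P(x),x^2-4)$. If $|x|>1$, then $x^2-4=x^2(1-4x^{-2})$ is a square. If $|x|=1$, its square root generates an unramified extension, and $P(x)$ is a unit. The symbol is trivial in both cases, which proves \eqref{two}.

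The pair $(u(2),u(-2))$ can be any pair $(a(1+4c),a)$ with $a\in O_v^\times$ and $c\in O_v$, and only such a pair. Indeed, take the linear polynomial with these values, and add a multiple of $Y^2-4$ to make it prime to $P$ modulo $v$. Thus $\eta_v$ is trivial if and only if
\[
(P(2)P(-2),a)_v=1\quad\text{and}\quad(P(2),1+4c)_v=1
\]
for all $a$ and $c$. The first condition says that $K_v(\sqrt{P(2)P(-2)})$ is unramified. The second says that $v(P(2))$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polynomial}]
We have $P(2)=f(1)$ and $P(-2)=(-1)^nf(-1)$. By Lemmas \ref{eta} and \ref{symbols}, condition (i) is equivalent to the conditions ${\rm(L)}_v$. Assume that it holds.

The modules $P_T$ are the local factors of $\Lambda_v$. So $m(T,w)$ is $1$ if $w$ belongs to the factor of $T$, and $0$ otherwise. Every self-dual $T$ is admissible, having dimension one over its endomorphism field. By Theorem \ref{decomposition}, $\sha_q$ is generated by the characteristic functions $1_J$ of the equivalence classes.

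Let $q_J$ be the restriction of $q$ to $\ker\prod_{g\in J}g(t)$, and let $\delta$ be its discriminant. Let $h_v$ be the sum of the idempotents of those local factors of $\Lambda_v$ to which some $w\in W_v$ with $i(w)\in J$ belongs. The family $(h_v)$ is coherent and represents $1_J$. The non-degenerate quotient of $q^{h_v}$ is Witt equivalent to $q_J$ over $K_v$. Hence
\[
\epsilon_q(1_J)=\prod_{v\ {\rm finite}}\gamma_v(q_J).
\]

For $a\in O_v^\times$, condition ${\rm(L)}_v$ applied to $\diag(h_v,-ah_v)$ gives $(a,\delta)_v=1$. So $K(\sqrt\delta)$ is unramified at all finite places. The form $\nu=\langle2,-2\delta\rangle$ therefore contains an even, unimodular $O_v$-lattice for every finite $v$, namely the maximal order of $K_v[X]/(X^2-\delta)$ with the form $\Tr(x\bar y)$. Hence $\gamma_v(\nu)=1$.

The class $q_J-\nu$ lies in $I^2(K)$, so its Weil indices do not depend on the additive characters. At a real place $v$ its index is divisible by $4$, while $\nu$ has index $0$ or $2$. The index of $q_J-\nu$ is thus $4\lfloor\tau_v(J)/4\rfloor$. By (W3),
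\[
\epsilon_q(1_J)=\prod_{v\ {\rm finite}}\gamma_v(q_J-\nu)=\prod_{v\ {\rm real}}(-1)^{\lfloor\tau_v(J)/4\rfloor}.
\]
Theorem \ref{main} completes the proof.
\end{proof}

\begin{example}
Let $K=\Q$ and $f=\Phi_7^2\Phi_{14}^2$, with a positive definite form. The two factors could only be linked at $2$, where neither has a symmetric irreducible factor. There are thus two classes, each of index $12$, and (ii) fails. This is the counter-example with which \cite{B1} begins.
\end{example}

\section{Lattices over $\Z$}

We use the following construction to produce groups. Let $(M',q')$ be a rational quadratic space. Let $\Lambda'$ be a subring of $\End(M')$ that preserves a lattice and is stable by adjunction, with generators $a_1,\dots,a_k$.

Let $U$ be the sum of two hyperbolic planes over $\Z$. Identify $U$ with $M_2(\Z)$ with the determinant as quadratic form, so that ${\rm SL}_2(\Z)\times{\rm SL}_2(\Z)$ acts on $U$ by isometries and spans $\End(U)$. In hyperbolic coordinates, the map
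\[
(x_1,x_2,y_1,y_2)\mapsto(x_1+a_jx_2,\ x_2,\ y_1,\ y_2-a_j^*y_1)
\]
is an isometry of $M=M'\otimes U$. Let $G(\Lambda')$ be the group generated by these maps and by ${\rm SL}_2(\Z)\times{\rm SL}_2(\Z)$.

This group spans the ring $\Lambda'\otimes\End(U)$. Its invariant forms and its lattices are therefore obtained from those of $\Lambda'$ by tensoring with $U$, and the same holds at every completion. A lattice $L'\otimes U$ is even and unimodular if and only if $L'$ is unimodular.

\begin{example}\label{class group}
Let $F$ be a number field, $M'=F^m$, $q'=\Tr(\sum x_jy_j)$ and $\Lambda'=O_F$.

Take first $F=\Q(\sqrt3)$ and $m$ odd. The different is generated by $2\sqrt3$, so $O_F^m$ is unimodular for $\Tr(\sum x_jy_j/2\sqrt3)$. Hence $G(\Lambda')$ preserves an even, unimodular lattice everywhere locally. On the other hand, a model comes from a form $\Tr\circ\varphi$ with $\varphi$ totally positive definite. The ring $O_F$ is principal, and on a unimodular lattice $\det\varphi$ would be a unit times $(2\sqrt3)^{-m}$. This element has negative norm, since all units have norm $1$, and we have a contradiction. For $m=1$ we obtain the irreducible subgroup of ${\rm O}_{4,4}(\R)$ mentioned in the introduction.

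Now let $F$ be arbitrary and $m\geqslant3$, and take for the $\psi_p$ the components of a global character. The reciprocity laws are the maps $b\mapsto\prod_w\gamma_w(\rho\otimes(\varphi_b-\varphi))$, where $\varphi=\langle1,\dots,1\rangle$ and $\rho\in W(F)/I^2(F)$. The component at $w$ determines the class of $\rho$ modulo $I^2(F_w)$.

The forms $\rho_w(h)$ are those that contain an even, unimodular $O_w$-lattice. All of these occur, since such a lattice is an orthogonal summand of some $(O_w\otimes U)^n$, and the orthogonal projection onto it is a test matrix. By Proposition \ref{explicit}, $\rho$ lies in $\sha_q$ if and only if it has even rank and its discriminant defines an extension that is unramified at all finite places. Hence $\sha_q$ is the group of quadratic characters of the narrow class group of $F$.
\end{example}

\begin{example}\label{code}
Let $(m_{ji})$ be a matrix of positive integers, and let $E=\Q(\sqrt{-3})$. Set $L_i=\bigoplus_jO_E^{m_{ji}}$, with the trace of the standard hermitian form, and let $M'=\bigoplus_i\Q L_i$. Let $e_j$ be the projection onto the summands of index $j$, and set
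\[
\Lambda'=\sum_jO_E\,e_j+5\prod_i\End_{O_E}(L_i).
\]
In Theorem \ref{decomposition}, the primes $p\ne5$ impose no condition. At the inert prime $5$ there is one simple module $T_j$ for each $j$. It is admissible, and its multiplicities are the $m_{ji}$. Hence the obstruction group of $G(\Lambda')$ is the row space of $(m_{ji})$ modulo $2$, which can be any binary linear code.
\end{example}

We finish with the effect of small factors.

\begin{theo}\label{NP}
The following problem is {\rm NP}-hard. The input is a rational quadratic space $M$ of signature $(n,n)$ with finitely many isometries. They generate a completely reducible group $G$, which is known to be conjugate in ${\rm GL}(M)$ to a group of isometries of an even, unimodular lattice of signature $(n,n)$. The question is whether $G$ preserves an even, unimodular lattice in the quadratic space $M\otimes\R$.
\end{theo}

\begin{proof}
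We reduce from the following NP-complete problem, one-in-three satisfiability without negations \cite[problem LO4]{GJ}. Given subsets $A_1,\dots,A_m$ of cardinality $3$ with union $\{1,\dots,N\}$, decide whether some set meets each $A_j$ in exactly one element.

Let $(L_0,q_0)$ have an orthogonal basis $x_{00},x_{01},\dots,x_{0m}$, on which the form takes the values $1,-3,\dots,-3$. For $1\leqslant i\leqslant N$, let $(L_i,q_i)$ have an orthonormal basis $x_{ij}$, indexed by the $j$ with $i\in A_j$. Let $L$ be the orthogonal sum of $L_0,\dots,L_N$, and let $M'=\Q L$. For $0\leqslant j\leqslant m$, let $e_j$ be the orthogonal projection onto the span of the $x_{ij}$.

Let $\Lambda'$ be generated by the $e_j$, and by the elements $9E$ and $9E^*$, where $E$ runs over the matrix units of the rings $\End(L_i)$. These last generators lie in $3\End(L_i)$, and $\Lambda'[1/3]=\prod_i\End(L_i)[1/3]$. The group $G=G(\Lambda')$ is completely reducible, and its generators are constructed in polynomial time.

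The invariant forms on $M'$ are the sums $\perp_i\lambda_iq_i$. Up to isomorphism we may take the $\lambda_i$ to be square-free integers, and the models are those with all $\lambda_i>0$.

Suppose that a model contains a unimodular $\Lambda'$-lattice. Looking at the primes $p\ne3$, we find that $\lambda_i\in\{1,3\}$. Each space $e_jM'$ contains a unimodular lattice, so its second residue in $W(\mathbf F_3)\simeq\Z/4\Z$ is zero. For $j=0$ this gives $\lambda_0=1$. For $j\geqslant1$ it gives $k_j\equiv1\pmod4$, where $k_j$ is the number of $i\in A_j$ with $\lambda_i=3$. Thus $k_j=1$ for all $j\geqslant1$.

Conversely, suppose that $\lambda_0=1$, that $\lambda_i\in\{1,3\}$, and that $k_j=1$ for all $j\geqslant1$. Then $3L^\sharp\subset L\subset L^\sharp$, so $\Lambda'$ acts on $D=L^\sharp/L$ through the $e_j$. We have $e_0D=0$, and each other $e_jD$ is a hyperbolic plane over $\mathbf F_3$. Choosing an isotropic line in each plane gives a unimodular $\Lambda'$-lattice containing $L$. So $G$ preserves an even, unimodular lattice in $M\otimes\R$ exactly when the given instance has a solution.

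Finally, take $\lambda_0=1$ and $\lambda_i=-3$ for $i\geqslant1$. For $j\geqslant1$ the space $e_jD$ is then $\langle-1,-1,-1,-1\rangle$, which is hyperbolic over $\mathbf F_3$. The same construction shows that $G$ always preserves an even, unimodular lattice for this other invariant form, whose signature on $M'\otimes U$ is again $(n,n)$.
\end{proof}

\begin{thebibliography}{NRS}

\bibitem[Bak]{Bak} A. Bak, {\it $K$-theory of forms}, Ann. of Math. Studies 98, Princeton University Press, 1981.

\bibitem[B1]{B1} E. Bayer-Fluckiger, {\it Isometries of lattices and Hasse principles}, arXiv:2001.07094.

\bibitem[B2]{B2} E. Bayer-Fluckiger, {\it Isometries of lattices and automorphisms of K3 surfaces}, arXiv:2107.07583.

\bibitem[B3]{B3} E. Bayer-Fluckiger, {\it Automorphisms of K3 surfaces, signatures, and isometries of lattices}, arXiv:2209.06698.

\bibitem[BT]{BT} E. Bayer-Fluckiger and L. Taelman, {\it Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. {\bf 22} (2020), 3467--3490.

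\bibitem[D]{D} A. Dress, {\it Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. {\bf 102} (1975), 291--325.

\bibitem[GJ]{GJ} M. R. Garey and D. S. Johnson, {\it Computers and intractability}, Freeman, 1979.

\bibitem[GM]{GM} B. H. Gross and C. T. McMullen, {\it Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra {\bf 257} (2002), 265--290.

\bibitem[H]{H} E. W. Howe, {\it Kernels of polarizations of abelian varieties over finite fields}, J. Algebraic Geom. {\bf 5} (1996), 583--608.

\bibitem[K]{K} M. Kirschmer, {\it Automorphisms of even unimodular lattices over number fields}, J. Number Theory {\bf 197} (2019), 121--134.

\bibitem[Kn]{Kn} M. Kneser, {\it Lectures on Galois cohomology of classical groups}, Tata Institute, 1969.

\bibitem[M1]{M1} J. Morales, {\it Maximal hermitian forms over $\Z G$}, Comment. Math. Helv. {\bf 63} (1988), 209--225.

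\bibitem[M2]{M2} J. Morales, {\it Equivariant Witt groups}, Canad. Math. Bull. {\bf 33} (1990).

\bibitem[N]{N} G. Nebe, {\it On the cokernel of the Witt decomposition map}, J. Th\'eor. Nombres Bordeaux {\bf 12} (2000), 489--501.

\bibitem[NRS]{NRS} G. Nebe, E. M. Rains and N. J. A. Sloane, {\it Self-dual codes and invariant theory}, Springer, 2006.

\bibitem[OM]{OM} O. T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

\bibitem[Sch]{Sch} W. Scharlau, {\it Quadratic and hermitian forms}, Springer, 1985.

\bibitem[S]{S} J.-P. Serre, {\it Galois cohomology}, Springer, 1997.

\bibitem[St]{St} N. W. Stoltzfus, {\it Unraveling the integral knot concordance group}, Mem. Amer. Math. Soc. {\bf 192} (1977).

\bibitem[T1]{T1} Y. Takada, {\it Lattice isometries and K3 surface automorphisms: Salem numbers of degree 20}, arXiv:2210.12946.

\bibitem[T2]{T2} Y. Takada, {\it Characteristic polynomials of isometries of even unimodular lattices}, arXiv:2401.12620.

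\bibitem[W]{W} A. Weil, {\it Sur certains groupes d'op\'erateurs unitaires}, Acta Math. {\bf 111} (1964), 143--211.

\end{thebibliography}

\end{document}
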